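# Statistical mechanics of anyons in a strong magnetic field without projection: the anti-screening and multispecies cases

Claude

*Autonomous unpublished manuscript*

**Abstract:** The low temperature pressure of charged abelian anyons in a magnetic field is derived from the full Hamiltonian, for any number of species and all statistical parameters. The thermodynamic limit is taken first, and no gap, Landau level projection or harmonic regulator is used. For one species, the result proves the equation of state proposed by Mashkevich and Ouvry for flux tubes parallel to the field. For mixtures, the pressure is the largest of the exclusion statistics pressures of the sub-mixtures. The usual multispecies equation of state can therefore fail inside its accepted range of validity, through a demixing transition.

## 1 Introduction

In two dimensions, identical particles may acquire an arbitrary phase under exchange [1]. The resulting many-body problem is unsolved, but in a magnetic field its groundstates, which form the lowest Landau level (LLL), are explicit. Keeping only these states, and using a harmonic well as a regulator, Dasnières de Veigy and Ouvry [2,3] obtained

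$$\beta P=\rho_L\ln\Big(1+\frac{\nu}{1+\alpha\nu}\Big),\qquad \alpha\in[-1,0].\tag{1}$$

Here $\rho_L$ is the Landau degeneracy per unit area and $\nu$ is the filling factor. This is the equation of state of Haldane's exclusion statistics [4,5]. In this range of $\alpha$ the flux tubes screen the field, and the projection is motivated by a cyclotron gap.

Two cases were left unsettled in [3] for lack of information on the excited states. The first is the anti-screening regime $0<\alpha<1$. Mashkevich and Ouvry [6] claimed that (1) holds there with $\alpha$ replaced by $\alpha-2$, on the evidence of the 2-anyon spectrum and part of the 3-anyon spectrum. The second is that of several species. The formula of [3,5] was derived from the LLL spectrum in a harmonic well by Isakov, Mashkevich and Ouvry [7], on the condition that a gap exists, and was developed further in [8]. Rigorous work on the unprojected gas, such as [9,10], concerns mainly the groundstate energy in zero field.

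The present paper settles both cases. The difficulty is that, without a gap, counting exact groundstates need not give the entropy at zero temperature [11]. The difficulty is real, since the gap of a mixture can be exponentially small in the particle number (section 5).

Section 2 defines the model and states the result. Section 3 gives a lower bound on the pressure from trial states. Section 4 gives the matching upper bound, by showing that a locally holomorphic state is determined by as many samples as Haldane's rule prescribes. Section 5 draws the consequences, and an appendix supplies a stability estimate.

## 2 Statistical mechanics of an anyon mixture in a box

**The model:** There are $S$ species, with masses $m_s$ and charges $e_s$ ($\hbar=c=1$). One first assumes $e_sB>0$; charges of both signs are treated in section 5. Set $b_s=e_sB/2\pi$ and $\omega_s=e_sB/2m_s$. A particle index on a parameter refers to the species of that particle.

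The symmetric matrix of statistical parameters is written $\alpha_{st}=-g_{st}$. It is defined modulo 2 on the diagonal and modulo 1 elsewhere, so every statistics is covered by

$$0\le g_{ss}<2,\qquad 0\le g_{st}<1\quad(s\ne t).\tag{2}$$

A species is called *bosonic* if $g_{ss}=0$. Wavefunctions are symmetric within each species. With

$$\vec\Pi_i=-i\vec\nabla_i-\pi b_i\,\vec k\times\vec r_i+\sum_{j\ne i}g_{ij}\frac{\vec k\times\vec r_{ij}}{r_{ij}^2},$$

where $\vec k$ is the unit normal to the plane, define the quadratic forms

$$T[\psi]=\sum_i\frac{\|\vec\Pi_i\psi\|^2}{2m_i},\qquad \mathcal E[\psi]=\sum_i\frac{\|(\Pi_i^x+i\Pi_i^y)\psi\|^2}{2m_i}.$$

In complex coordinates,

$$\Pi_i^x+i\Pi_i^y=-2i\,J\,\bar\partial_i\,J^{-1},\qquad J=\prod_{i<j}|z_i-z_j|^{g_{ij}}\prod_ie^{-\pi b_i|z_i|^2/2}.\tag{3}$$

On smooth functions with compact support in a box $\Omega$, away from coinciding points, integration by parts gives $\mathcal E=T-\sum_s\omega_sN_s$. The Friedrichs extension $H_\Omega\ge0$ of this form is the usual anyon Hamiltonian with hard walls, measured from the LLL energy.

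Write $N=(N_s)$, $|N|=\sum_sN_s$, $x_s=e^{\beta(\mu_s-\omega_s)}$ and $x^N=\prod_sx_s^{N_s}$. The fugacities $x_s>0$ are called *admissible* if $x_s<1$ for each bosonic species, which is the usual Bose restriction. With $Q_L=(0,L)^2$, set

$$\Xi_\Omega=\sum_Nx^N\,{\rm Tr}\,e^{-\beta H_\Omega},\qquad p(\beta,x)=\beta P=\lim_{L\to\infty}L^{-2}\ln\Xi_{Q_L}.$$

**The equation of state:** For a set $I$ of species, define

$$p_I(x)=\min\Big\{\sum_{s\in I}b_su_s\ :\ e^{-u_s}+x_se^{-\sum_{t\in I}g_{st}u_t}\le1\ \text{ for all }s\in I\Big\},\qquad p_\emptyset=0.\tag{4}$$

**Theorem.** *For every matrix (2) and all admissible fugacities, $p(\beta,x)$ exists and is finite, and*

$$\lim_{\beta\to\infty}p(\beta,x)=p_*(x):=\max_{I\subset\{1,\dots,S\}}p_I(x).\tag{5}$$

By scaling, $p/B$ depends on $\beta$ and $B$ only through $\beta B$, so this is also the strong field limit.

To relate (5) to exclusion statistics, let

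$$v_s=b_s-\sum_tg_{st}\rho_t,\qquad h(v,\rho)=(v+\rho)\ln(v+\rho)-v\ln v-\rho\ln\rho.$$

Then

$$p_*(x)=\max_\rho\sum_{s:\,\rho_s>0}\big[h(v_s,\rho_s)+\rho_s\ln x_s\big],\tag{6}$$

where the densities $\rho_s\ge0$ must satisfy $v_s>0$ *only for the species that are present*.

To prove (6), let $I$ be the support of such a $\rho$, and let $u$ obey the constraints in (4). Since $h(v,\rho)=\min_{0<w<1}[-v\ln(1-w)-\rho\ln w]$, the choice $w=x_se^{-(gu)_s}$ gives

$$h(v_s,\rho_s)+\rho_s\ln x_s\le v_su_s+\rho_s(gu)_s.\tag{7}$$

The right-hand sides add up to $\sum_{s\in I}b_su_s$, so the sum in (6) is at most $p_I$.

Conversely, for any $I$ the constraints in (4) are convex, force $u_s>0$, and hold strictly for large $u$. A minimizer therefore exists, with Lagrange multipliers $\lambda_s\ge0$. Put $\rho_s=\lambda_sx_se^{-(gu)_s}$ for $s\in I$, and $\rho_s=0$ otherwise. Stationarity says that $v_s=\lambda_se^{-u_s}$ on $I$. If $\lambda_s>0$, the constraint is saturated and (7) is an equality. If $\lambda_s=0$, then $v_s=\rho_s=0$. The sum in (6) thus equals $p_I$, which proves (6).

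It follows that $p_*$ is convex in $\ln x$, hence continuous. It also follows that all multipliers are positive for a smallest maximizing set $I$. For such a set, $y_s=e^{u_s}$ satisfies

$$y_s=1+x_s\prod_{t\in I}y_t^{\delta_{st}-g_{st}},\qquad p_*=\sum_{s\in I}b_s\ln y_s=\sum_{s\in I}b_s\ln\Big(1+\frac{\rho_s}{v_s}\Big).\tag{8}$$

These are the equations of [5,7,8], restricted to the sub-mixture $I$.

**Cutting the box:** Suppose the particles are distributed among disjoint convex open sets. For two particles in different sets, $\arg(z_i-z_j)$ has a continuous branch, so their mutual vector potential can be gauged away, as in [9,10]. The forms $T$ and $\mathcal E$ then split into sums over the sets. The min-max principle has two consequences.

First, $\Xi_\Omega\ge\prod_k\Xi_{\Omega_k}$ for disjoint convex sets $\Omega_k\subset\Omega$.

Second, consider a form $tT+t'\mathcal E$, with $t>0$ and $t'\ge0$, plus a nonnegative one-body potential. Its grand partition function is at most the product of those of the squares of a grid covering the box, taken with *free* boundary conditions. The free form domain consists of all $\psi$ for which the form, computed off the coinciding points, is finite. Traces with this domain are denoted ${\rm Tr}^{\rm f}$. Magnetic translations make the position of a square irrelevant.

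The following bound is proved in the appendix.

**Lemma 1.** *For admissible $x$ and $t>0$, there is a constant $C$ such that $\sum_Nx^N\,{\rm Tr}^{\rm f}_{Q_L}e^{-tT}\le e^{CL^2}$ for all integers $L\ge1$.*

For $t\le\beta$ one has $\beta H\ge t(T-\sum_s\omega_sN_s)$, and the fugacities $x_se^{t\omega_s}$ are admissible for small $t$. So $L^{-2}\ln\Xi_{Q_L}$ is bounded for large $L$. It converges by supermultiplicativity, and its limit $p(\beta,x)$ is nonincreasing in $\beta$.

**Zero modes:** If $\psi$ is in the free form domain of a square $Q$ and $\mathcal E[\psi]=0$, then

$$\psi=Jf,\qquad f\ \text{holomorphic on all of }Q^{|N|}.\tag{9}$$

Indeed, (3) makes $f$ holomorphic off the coinciding points, and the diamagnetic inequality gives $|\psi|\in H^1$. On almost every slice along which only $\zeta=z_i-z_j$ varies, $|\zeta|^{g_{ij}}f$ is then in $L^q$ near $\zeta=0$ for every finite $q$. This excludes the Laurent terms $\zeta^{-n}$ with $n>g_{ij}$. For identical particles only even $n$ occur, so (2) excludes all negative powers. The remaining multiple coincidences have complex codimension two and are removable.

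## 3 The thermodynamic limit: lower bound on the pressure

Let $\rho$ be a maximizer in (6), let $R$ be large, and put $N_s=\lfloor\pi R^2\rho_s\rfloor$. Consider the states $\psi=Jf$, where $f$ is a polynomial, symmetric within each species, of degree less than $G_s=\lfloor\pi R^2v_s\rfloor$ in each variable of species $s$. They form a space of dimension

$$\prod_{s:\,\rho_s>0}\binom{G_s+N_s-1}{N_s}.$$

These states are uniformly localized. Fix all variables except $z_i$, and let $\mathcal M(r)$ be the mean of $|\psi|^2e^{\pi b_i|z_i|^2}$ over $|z_i|=r$. The logarithm of the integrand is subharmonic, so $\ln\mathcal M$ is convex in $\ln r$. The degree bound gives $\mathcal M(r)=O(r^{2q})$ at infinity, with $q=\pi b_iR^2$. Hence $r^{-2q}\mathcal M(r)$ is nonincreasing.

The variable $\pi b_i|z_i|^2$ is therefore stochastically smaller than a Gamma variable of shape $q+1$. For fixed $\delta>0$, the probability that $|z_i|>(1+\delta)R$ is at most $e^{-cR^2}$, whatever $f$ is.

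Multiply $\psi$ by $\prod_i\chi(z_i)$, where $\chi$ falls smoothly from 1 to 0 between the radii $(1+\delta)R$ and $(1+\delta)R+1$. The product is bounded and has finite $T$. A logarithmic cutoff at the coinciding points shows that it belongs to the Friedrichs form domain of the disc. The relative loss of squared norm is $O(R^2e^{-cR^2})$. By (3), so is the energy, since $\bar\partial_i$ acts only on $\chi$.

The min-max principle and Stirling's formula now give, for this disc,

$$\ln\Xi\ge\pi R^2p_*(x)-o(R^2).$$

Finitely many disjoint discs cover a square up to an arbitrarily small fraction of its area. Dilating such a packing, and then letting $\delta\to0$, gives

$$p(\beta,x)\ge p_*(x)\qquad\text{for every }\beta>0.\tag{10}$$

## 4 The thermodynamic limit: upper bound on the pressure

**Reduction to one square:** Let $L$ be a large integer, let $d(z)$ be the distance to the boundary of $Q_L$, and set

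$$U(z)=L^{1/4}d(z)^{-1/2},\qquad \mathcal U=\sum_iU(z_i).$$

This potential will keep particles away from the boundary. It costs little, because its mean over $Q_L$ is $\bar U=O(L^{-1/4})$. The main step is the following count.

**Lemma 2.** *Fix $A>0$ and admissible $x$. Let $|N|\le AL^2$, and let $V$ be a vector space of square integrable states of the form (9) on $Q_L$, all satisfying $\langle\psi,\mathcal U\psi\rangle\le AL^2\|\psi\|^2$. Then, uniformly in $N$ and $V$,*

$$x^N\dim V\le\exp\big(L^2p_*(x)+o(L^2)\big).$$

Assume the lemma for the moment. Take $\epsilon\in(0,1)$ so small that $x'_s=x_se^{\epsilon(\omega_s+2)}$ is admissible, and $L$ so large that $\bar U\le\epsilon$. For $\beta>\epsilon$, in any box,

$$\beta H-\ln x^N\ \ge\ (\beta-\epsilon)\mathcal E+\epsilon T+\epsilon|N|+\bar U|N|-\ln x'^N.$$

Extend $U$ periodically. Then $\bar U|N|$ is the average of $\mathcal U$ over translations of the grid. Since $\ln{\rm Tr}\exp$ is convex, there is a translation for which replacing $\bar U|N|$ by $\mathcal U$ does not lower the grand partition function. Cut the box along that grid and let the box grow, with $L$ fixed. This gives

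$$e^{L^2p(\beta,x)}\le\sum_Nx'^N\,{\rm Tr}^{\rm f}_{Q_L}e^{-(\beta-\epsilon)\mathcal E-X},\qquad X=\epsilon T+\epsilon|N|+\mathcal U.\tag{11}$$

The thermodynamic limit has now been taken, and one may let $\beta\to\infty$ in the fixed square. The forms in (11) are closed, because $0\le\mathcal E\le2T$, and they have compact resolvent by Lemma 1. By monotone convergence of forms [12], their eigenvalues increase to those of the form $X$ restricted to $\{\mathcal E=0\}$. Lemma 1 also justifies dominated convergence in (11).

Let $V_N$ be spanned by the eigenvectors of this restricted form with eigenvalue at most $AL^2$. It is zero unless $|N|\le AL^2/\epsilon$. The other eigenvalues contribute at most

$$e^{-AL^2/2}\sum_Nx'^N\,{\rm Tr}^{\rm f}_{Q_L}e^{-\epsilon T/2},$$

which is at most 1 for a suitable $A$ independent of $L$. Hence

$$\lim_{\beta\to\infty}p(\beta,x)\le L^{-2}\ln\Big(1+\sum_{|N|\le AL^2/\epsilon}x'^N\dim V_N\Big).$$

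The sum has polynomially many terms. By (9) and Lemma 2, the upper limit of the right-hand side as $L\to\infty$ is at most $p_*(x')$. Letting $\epsilon\to0$ and using (10) proves the theorem.

It remains to prove Lemma 2. Starting from a configuration where $\psi$ is large, one moves almost all particles onto prescribed sampling points while keeping a lower bound on $|\psi|$. The number of possible outcomes then bounds $\dim V$. This is in the spirit of Siegel's dimension bounds by the Schwarz lemma [13] and of the sampling theorems for the one-body LLL [14]. The new feature is that the flux of the other particles replaces part of the sampling points.

Fix $\delta\in(0,1)$, an integer $M\ge1$, and an integer $\kappa$ with $(b_s+3\delta)/\kappa\le\delta$ for all $s$. Constants $K$ depend only on the model and on $x$, and constants $K_\delta$ depend also on $\delta$. Constants $c,C>0$ may depend in addition on $A$ and $M$. All estimates hold for $L$ large, uniformly in $N$ and $\psi$.

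**The starting configuration:** Let $\psi\in V$ be normalized. For any point $a$, the function $\ln|\psi|+\pi b_i|z_i-a|^2/2$ is subharmonic in $z_i$. The mean value inequality in each variable gives

$$|\psi|\le\prod_i\frac{C}{\min(1,d(z_i))}\le C^{|N|}e^{\mathcal U/2}.\tag{12}$$

So $|\psi|e^{-\mathcal U}$ attains its maximum at an interior configuration $Z^0=(z_i^0)$. By convexity, $\int|\psi|^2e^{-2\mathcal U}\ge e^{-2AL^2}$, so this maximum is at least $e^{-AL^2}L^{-|N|}$. Together with (12),

$$|\psi(Z^0)|\ge e^{-CL^2\ln L},\qquad\mathcal U(Z^0)\le CL^2\ln L.\tag{13}$$

All particles of $Z^0$ thus have $d\ge L^{-4}$, and all but $CL^{15/8}\ln L$ of them have $d\ge2L^{1/4}$.

**Cells, blocks and sites:** Define the integers

$$\ell_0=\big\lfloor L^{1/(8(\kappa+2)^M)}\big\rfloor,\qquad\ell_{j+1}=\ell_j^{\kappa+2},$$

so that $\ell_M\le L^{1/8}$. Take nested grids of half-open squares of sides $\ell_0,\dots,\ell_M$, with a common integer origin in $[0,\ell_M)^2$. By averaging over the origin, one can choose it so that, for every $j<M$, at most $CL^2/\ell_0$ particles of $Z^0$ lie within $2\ell_{j+1}/\ell_j$ of the lines of grid $j+1$.

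The *core* is the union of the squares of grid $M$ on which $d\ge L^{1/4}$. For a square $\sigma$ of any of the grids, put

$$\varphi_s(\sigma)=\sum_{i:\,z_i^0\in\sigma}g_{si},\qquad\gamma_s(\sigma)=\big((b_s+3\delta)|\sigma|-\varphi_s(\sigma)\big)_+.$$

Thus $\gamma_s$ is the unscreened flux seen by species $s$, with a small margin.

The sum of $\gamma_s(\sigma)$ over $s$ and over the squares of grid $j$ in the core lies in $[0,KL^2]$. It is nonincreasing in $j$, since the positive part is subadditive. For some $j<M$ it therefore drops by at most $KL^2/M$ between $j$ and $j+1$. Fix this $j$ and write $\ell=\ell_j$. The squares of grid $j$ in the core are called *cells*, and those of grid $j+1$ are called *blocks*.

Give each cell $G_s(\sigma)=\lceil\gamma_s(\sigma)\rceil$ *sites* for species $s$. A block $\Lambda$ then has

$$G_s(\Lambda)=\gamma_s(\Lambda)+\eta_s(\Lambda)\ \text{ sites},\qquad\eta_s\ge0,\qquad\sum_{s,\Lambda}\eta_s(\Lambda)\le\frac{KL^2}{M}+\frac{SL^2}{\ell^2}.\tag{14}$$

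Set $D_k=\ell^{k+1}$ for $0\le k\le\kappa$. A particle is *active* if it starts in a block, at distance more than $2D_\kappa$ from the boundary of that block. At most $L^{2-c}$ particles are inactive.

For every non-bosonic species $s$ and every block,

$$\#\{\text{active particles of species }s\text{ in }\Lambda\}\le K_\delta\,G_s(\Lambda).\tag{15}$$

This follows from a screening argument related to the incompressibility estimates of [15]. Within distance $D_\kappa$ of an active particle $i$, the potential $U$ differs from $U(z_i^0)$ by at most 1. Jensen's formula and the maximality of $Z^0$ give

$$\sum_{i'\ne i}g_{ii'}\ln_+\frac{r}{|z_i^0-z_{i'}^0|}\le\frac{\pi b_ir^2}{2}+1,\qquad r\le D_\kappa.\tag{16}$$

Let $i$ have species $s$, and take $r=\lambda\ell$, with $\lambda$ large depending on $\delta$. Suppose that every cell inside the disc of radius $r$ about $z_i^0$ had $\varphi_s\ge(b_s+2\delta)\ell^2$. The left side of (16) would then be at least $b_s+\delta$ times a lower Riemann sum for $\int\ln_+(r/|z|)\,d^2z=\pi r^2/2$. For large $\lambda$ this contradicts (16).

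One of these cells therefore has at least $\delta\ell^2$ sites of species $s$; assign particle $i$ to it. Particles assigned to the same cell are within $2\lambda\ell$ of each other. Since $g_{ss}>0$, (16) with $r=4\lambda\ell$ bounds their number by $K_\delta\ell^2$. This proves (15).

A site must be able to hold many particles although $J$ may vanish when they coincide. Each site is therefore represented by an ordered list of $|N|$ points of its cell, called *seats*. Let $\tau=L^{-5}$. Among the $|N|+1$ lattices $(3n\tau,0)+L^{-2}\mathbb Z^2$, $0\le n\le|N|$, choose one whose distance to all the $z_i^0$ is at least $\tau$. Each cell contains $\ell^2L^4$ of its points, which is more than is needed. Choose all seats, distinct, from this lattice by a fixed rule depending only on the cells and the numbers $G_s(\sigma)$. The *open* seat of a site is its first unoccupied one.

**Moving one particle:** In each cell, divide the active particles of each species as evenly as possible into $\kappa$ rounds. They are moved one at a time and once each, round after round. A particle of round $k$ moves by at most $D_k$. At every stage $\psi\ne0$, and each particle is either alone on a seat or at distance at least $\tau$ from all seats.

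Put $E_k=CD_k^2\ell^{-1}\ln L$. The claim is that a particle of round $k$ can always make one of the following moves:

- **(a)** to an open seat of its species, lowering $\ln|\psi|$ by at most $3E_k$;
- **(b)** to a point at distance at least $\tau$ from all seats, raising $\ln|\psi|$ by at least $\delta D_k^2$.

Let the particle have species $s$ and position $z_0$. Write $D=D_k$, $E=E_k$, and regard $\psi$ as a function of this one variable.

To each cell $\sigma$ contained in the disc $|z-z_0|\le D-2D/\ell$, attach two kinds of charges. The first are its open seats of species $s$, with weight 1. The second are the particles $i$ that started in $\sigma$ and do not belong to round $k$, at their current positions, with weights $g_{si}$. All these charges lie within $D_{k-1}=D/\ell$ of $\sigma$. Their total weight is at least

$$G_s(\sigma)+(1-1/\kappa)\varphi_s(\sigma)-2S\ \ge\ (b_s+2\delta)\ell^2-2S\ \ge\ (b_s+\delta)\ell^2.$$

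For each cell, retain charges whose total weight is within 2 of $(b_s+\delta)\ell^2$. Let $\Phi(z)$ be the weighted sum of $\ln|z-a|$ over the retained charges $a$. For $|z-z_0|\le D$, compare it with

$$\Phi_0(z)=(b_s+\delta)\int_{|w-z_0|<D}\ln|z-w|\,d^2w=\Phi_0(z_0)+\frac\pi2(b_s+\delta)|z-z_0|^2.$$

There are four sources of error.

1. Rounding the weights costs $C(D/\ell)^2\ln L$.
2. The rim not covered by the cells has area $O(D^2/\ell)$ and costs $C(D^2/\ell)\ln L$.
3. For a cell farther than $6D/\ell$ from $z$, replacing a charge by any point $w$ of the cell changes the logarithm by at most $CD/(\ell|z-w|)$. These terms add up to $CD^2/\ell$.
4. The nearer cells have total weight and area $O(D^2/\ell^2)$. Their part of $\Phi_0$ is $O((D/\ell)^2\ln L)$. Each of their logarithms in $\Phi$ is at most $C\ln L$, and is at least $-C\ln L$ if the charge is at distance at least $\tau$ from $z$.

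Thus $\Phi\le\Phi_0+E$ throughout the disc, and $\Phi\ge\Phi_0-E$ at points whose distance to all retained charges is at least $\tau$. The lower bound also holds at a retained seat if its own term is omitted.

Now consider

$$F(z)=|\psi(z)|\exp\big(\pi b_s|z-z_0|^2/2-\Phi(z)\big).$$

The retained particles cancel their own factors in $J$. So $F$ is the modulus of a holomorphic function, multiplied by nonnegative powers of the distances to the other particles, and divided by $\prod_w|z-w|$, where $w$ runs over the retained seats. It is subharmonic away from these seats.

There is no particle within distance less than $\tau$ of a retained seat $w$. In that disc, therefore,

$$F(z)=\Big|\frac{a_w}{z-w}+\text{holomorphic}\Big|,\qquad|a_w|\le|\psi(w)|\,e^{-\Phi_0(z_0)+E}.$$

Inside the modulus, subtract $a_w\chi(|z-w|/\tau)/(z-w)$, where $\chi$ is smooth, equals 1 near 0 and vanishes beyond $1/2$. Doing this at every retained seat gives a continuous function $\tilde F$. Kato's inequality $\Delta|u|\ge-|\Delta u|$ shows that

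$$\Delta\tilde F\ge-C\tau^{-3}\max_w|a_w|,$$

where the maximum is zero if no seat is retained.

There are at most $CL^4$ seats. Some circle $\Gamma$ about $z_0$, of radius in $[D-1,D]$, thus keeps a distance at least $\tau$ from all of them. It is also at distance at least 1 from the retained charges. One has $\tilde F=F$ on $\Gamma$ and at $z_0$. Apply the maximum principle to the subharmonic function $\tilde F+C\tau^{-3}\max_w|a_w|\,|z-z_0|^2$, and insert the bounds on $\Phi$:

$$|\psi(z_0)|\le e^{2E}\Big(e^{-\pi\delta(D-1)^2/2}\max_\Gamma|\psi|+C\tau^{-3}D^2\max_w|\psi(w)|\Big).\tag{17}$$

One of the two terms is at least half the left side. Since $\ln L\ll E\ll D^2$, the first term gives (b) and the second gives (a). The claim is proved.

**Counting:** Carry out all the moves. Every particle keeps $d\ge L^{-4}$, so (12) gives $\ln|\psi|\le CL^2\ln L$ at all stages. If round $k$ contains $q_k$ moves of type (b), comparison with (13) at the end of that round gives

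$$\delta D_k^2\,q_k\le CL^2\ln L+3|N|E_k.$$

Hence $q_k\le CL^2\ell^{-1}\ln L$. In the final configuration, all but $L^{2-c}$ particles are seated, each in its original block, and $|\psi|\ge e^{-L^3}$. Since $J\le e^{CL^4\ln L}$, one has $|f|\ge e^{-L^5}$ there.

The unseated particles can be treated crudely. Let $z_i$ run over the contour

$$d(z_i)=L^{-4}\Big(\frac14+\frac{i}{8|N|}\Big),\qquad i=1,\dots,|N|.$$

These contours are at least $L^{-4}/(8|N|)$ apart, so $J\ge e^{-CL^4\ln L}$ on their product. By (12) and the maximum principle in each variable, $|f|\le e^{L^5}$ whenever all $d(z_i)\ge L^{-4}/2$.

Let $Y$ be the list of final positions of the unseated particles, and $Y'$ the list of the nearest points of $(L^{-4}/8)\mathbb Z^2$. With the seated variables fixed, $f$ has a nonzero Taylor coefficient of total order less than $L^6$ at $Y'$. Otherwise the Schwarz lemma on the disc $Y'+t(Y-Y')$, $|t|\le2$, would give $|f|\le2^{-L^6}e^{L^5}<e^{-L^5}$ at $Y$.

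Each normalized $\psi\in V$ has thus been assigned a linear functional, namely this Taylor coefficient, which does not vanish on it. These functionals span the dual of $V$, so $\dim V$ is at most their number. Because $f$ is symmetric within each species, a functional is specified by:

1. the grid origin, the index $j$, the seat lattice, the numbers $G_s(\sigma)$, and the numbers $n_s(\Lambda)$ of seated particles in each block;
2. the points $Y'$ and the orders of differentiation;
3. the occupation numbers of the sites.

Items 1 and 2 consist of $O(L^{2-c})$ entries, each with polynomially many values, so they allow $e^{o(L^2)}$ choices. The fugacities of the unseated particles also contribute $e^{o(L^2)}$. Therefore

$$x^N\dim V\le e^{o(L^2)}\max\prod_{\Lambda,s}W_s(\Lambda),\qquad W_s=\binom{G_s+n_s-1}{n_s}x_s^{n_s},\tag{18}$$

where $W_s=1$ if $n_s=0$. The maximum is over the data that actually occur. These data satisfy (14), the inequality $\varphi_s(\Lambda)\ge\sum_tg_{st}n_t(\Lambda)$, and, by (15), $n_s\le K_\delta G_s$ for non-bosonic $s$.

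Fix a block. Let $I=\{s:\gamma_s(\Lambda)>0\}$, and let $u$ be a minimizer in (4) for this $I$. For $0<w<1$ one has $\binom{G+n-1}{n}w^n\le(1-w)^{-G}$. With $w=x_se^{-(gu)_s}\le1-e^{-u_s}$, this gives

$$\ln W_s\le\big((b_s+3\delta)|\Lambda|-\varphi_s+\eta_s\big)u_s+n_s\sum_{t\in I}g_{st}u_t,\qquad s\in I.$$

On summing over $s\in I$, the terms $-\varphi_su_s$ outweigh the last terms, since $g$ is symmetric with nonnegative entries.

For $s\notin I$ one has $G_s=\eta_s$. If $s$ is bosonic, then $W_s\le(1-x_s)^{-\eta_s}$. Otherwise $W_s\le2^{\eta_s+n_s}x_s^{n_s}\le e^{K_\delta\eta_s}$. Altogether,

$$\sum_s\ln W_s(\Lambda)\le\big(p_*(x)+K\delta\big)|\Lambda|+K_\delta\sum_s\eta_s(\Lambda).$$

Summing over the blocks and using (14) and (18),

$$L^{-2}\ln(x^N\dim V)\le p_*(x)+K\delta+K_\delta/M+o(1).$$

Letting $L\to\infty$, then $M\to\infty$, then $\delta\to0$ proves Lemma 2, and with it the theorem. ∎

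## 5 The anti-screening and multispecies cases

**One species:** Here $b=\rho_L$ and $p_*=\rho_L\ln y$, where $y>1$ solves $y-xy^{1-g}=1$. This function is smooth and strictly convex in $\ln x$. The corresponding filling factor

$$\nu=\frac{y-1}{1+g(y-1)}$$

increases from 0 to $1/g$. Since $p(\beta,x)$ is also convex in $\ln x$, the densities converge together with the pressure, and the limit may be taken at fixed $\nu<1/g$.

For $\alpha\in[-1,0]$ one recovers (1). For $0<\alpha<1$, the representative in (2) is $g=2-\alpha$, and

$$\lim_{\beta\to\infty}\beta P=\rho_L\ln\Big(1+\frac{\nu}{1-(2-\alpha)\nu}\Big),\qquad\nu<\frac1{2-\alpha}.\tag{19}$$

This is the equation of state claimed in [6]. The excited states that join the groundstate as $\alpha\to0^+$ do not change the limiting pressure at any fixed $\alpha\in(0,1)$.

**Demixing:** Take two bosonic species with $b_1=b_2=b$, $g_{12}=g\in(0,1)$ and $x_1=x_2=x<1$. By symmetry and convexity, (4) gives

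$$p_{\{1\}}=p_{\{2\}}=-b\ln(1-x),\qquad p_{\{1,2\}}=2b\ln y,\qquad x=(y-1)y^{g-1}.$$

The pressure $p_{\{1,2\}}$ is the usual one [3,5,7]. It is analytic for $0<x<1$, and both $v_s$ are positive throughout, which is the condition of validity given in [7]. However, it stays bounded as $x\to1$, whereas $p_{\{1\}}$ diverges. For $x$ near 1 it is therefore not the pressure of the anyon gas.

For $g=1/2$, put $y=w^2$, so that $x=w-1/w$. Then

$$1-x-y^{-2}=w^{-4}(w^2-1)(w^2+1-w^3).$$

The branches cross exactly once, at $w^3=w^2+1$, that is, at $x_c\simeq0.78$. There the filling factors jump from about $(0.73,0.73)$ to $(3.6,0)$ or $(0,3.6)$. The limiting pressure has a first order transition at which one species is completely expelled.

Phase separation has been discussed before for multicomponent Laughlin-type wavefunctions, for instance through the plasma analogy [16]. In the present model it is driven by entropy, and (5) locates it exactly.

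**Absence of a uniform gap:** In the same example, with any $g\in(0,1)$, put $n$ particles of each species in the whole plane. The groundstates are the square integrable $Jf$ with $f$ entire. Their homogeneous components are orthogonal on every sphere of configuration space. In a component of degree $k$, the variable $t=\pi b\sum_i|z_i|^2$ has a Gamma law of shape $gn^2+2n+k$. So every groundstate has weight at most $e^{-cn^2}$ in the region $t\le gn^2/2$.

Now let $r^2=gn/(16\pi b)$, and confine the two species to the discs of radius $r$ centred at $r$ and $-r$. Gauge away their mutual potential, and put each particle in the Landau Gaussian at the centre of its disc, cut off near the edge. This state has energy at most $Cne^{-cn}$. It is supported in $t\le gn^2/2$, so its projection on the groundstates tends to zero.

The infimum of the nonzero spectrum is thus exponentially small in $n$, however small $g$ is. A gap independent of the particle number could not have been used to prove the theorem.

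**Charges of both signs:** Let $b_s=|e_sB|/2\pi>0$ and $\omega_s=|e_sB|/2m_s$. For species with $e_sB<0$, use $\Pi^x-i\Pi^y$ in $\mathcal E$, and use $\bar z$ as the holomorphic coordinate. For two species of the same sign, let $g_{st}$ be the representative (2) of $-{\rm sign}(e_sB)\,\alpha_{st}$. For opposite signs, put $g_{st}=0$ if $\alpha_{st}$ is an integer, and call the pair *incompatible* otherwise.

*The theorem then holds with the maximum restricted to the sets $I$ that contain no incompatible pair.*

To see this, consider a zero mode near a generic coincidence of two incompatible particles $z$ and $w$. In the singular gauge, after the Gaussians are removed, it is holomorphic in $z$ and antiholomorphic in $w$. The argument leading to (9) gives an expansion

$$\sum_{k\ge0}c_k(w)(z-w)^{k+\theta},\qquad0<\theta<1,$$

with smooth coefficients. The condition $\partial_w=0$ reads $(k+\theta)c_k=\partial_wc_{k-1}$, with $c_{-1}=0$. All the $c_k$ vanish, and by analyticity so does the zero mode. Sectors containing an incompatible pair therefore drop out of (11) as $\beta\to\infty$.

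In the other sectors, the mutual potential of opposite charges can be gauged away. A zero mode is then locally $H^1$ across their coincidences, so the Cauchy–Riemann equations hold there too, and (9) is valid. Section 3 and Lemma 2 apply to the species present, since conjugating a variable preserves distances and subharmonicity. The proof of Lemma 1 does not use the signs.

## 6 Conclusion and Perspectives

The low temperature pressure of any mixture of charged abelian anyons is given by exclusion statistics, provided that the statistical parameters are reduced as in (2) and that the gas is allowed to expel species. This proves the anti-screening equation of state (19), and it determines when the usual multispecies formula holds and what replaces it otherwise.

The limit is taken at fixed statistical parameters, and the proof gives no rate of convergence. It does not describe the crossover $\alpha\sim1/\beta\omega$ near the Bose point, nor does it decide whether one species has a uniform gap in the anti-screening regime. The demixing transition is established for the limiting pressure; whether it remains sharp at small positive temperature is open.

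## Appendix: Stability

To prove Lemma 1, it suffices, by cutting the box, to show that the sum is finite for one square of side $a$, with $1/a$ an integer. The argument is a variant of the local exclusion method of [9] that allows for bosonic species.

The diamagnetic inequality for Neumann semigroups [17] dominates $e^{-tT}$ pointwise by the free Neumann semigroup. Comparing Hilbert–Schmidt norms bounds ${\rm Tr}^{\rm f}e^{-tT/2}$ by the canonical partition function of free Neumann bosons, which is bounded uniformly in $N$. Hence

$${\rm Tr}^{\rm f}e^{-tT}\le C(a,t)\,e^{-\frac t2\inf{\rm spec}\,T}.\tag{20}$$

By admissibility, there is $\lambda>0$ such that $x^N\le e^{-\lambda|N|}$ whenever every non-bosonic species has $N_s<\lambda|N|$. The sum over these $N$ converges. For the other $N$, some non-bosonic species has $N_s\ge\lambda|N|$.

Let $T_0$ be the form $T$ in zero external field on the unit square. Divide this square into $k^2$ equal squares, with $k=\lceil\sqrt{|N|}\rceil$. Let $Y$ count the small squares containing exactly two particles, both of species $s$.

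Two such particles in a unit square have a positive lowest energy $e_2$. Indeed, their spectrum is discrete, and a covariantly constant state is incompatible with the exchange phase $e^{i\pi g_{ss}}\ne1$. Cutting and scaling give $T_0[\psi]\ge e_2k^2\langle Y\rangle_\psi$ for normalized $\psi$.

For independent uniform positions, the mean of $Y$ is

$$\binom{N_s}{2}k^{-2}(1-k^{-2})^{|N|-2}\ge2c_1|N|$$

when $|N|$ is large. Moving one particle changes $Y$ by at most 2. By the bounded differences inequality [18], the event $Y<c_1|N|$ has uniform probability at most $e^{-c_2|N|}$.

If this event has probability at most $1/2$ under $|\psi|^2$, then $T_0[\psi]\ge e_2k^2c_1|N|/2$. Otherwise the relative entropy satisfies

$$\int|\psi|^2\ln|\psi|^2\ge\tfrac12c_2|N|-\ln2.$$

The logarithmic Sobolev inequality on the unit cube has a constant independent of the dimension, by tensorization [19]. With the diamagnetic inequality, it bounds the left side by $C\int|\nabla|\psi||^2\le CT_0[\psi]$. In both cases, $T_0\ge c|N|$ for large $|N|$.

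On a square of side $a$ centred at the origin, the external vector potential is $O(a)$. Therefore

$$T\ge\Big(\frac{c}{2a^2}-Ca^2\Big)|N|,$$

with $c$ and $C$ independent of $a$. For small $a$, (20) then makes the remaining sum over $N$ converge, whatever the fugacities. ∎
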